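\documentclass[12pt,reqno]{amsart}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\ind}{\mathrm{ind}}
\newcommand{\Sym}{\mathrm{Sym}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\fg}{\mathfrak{g}}
\newcommand{\ft}{\mathfrak{t}}
\newcommand{\fs}{\mathfrak{s}}
\newcommand{\fr}{\mathfrak{r}}
\newcommand{\fn}{\mathfrak{n}}
\newcommand{\pr}{\mathbin{\#}}

\begin{document}
\title[Witten deformation and reduction]{Witten deformation, reduction, and the equivariant index}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let a compact, connected Lie group act on a closed manifold. We express each multiplicity in the equivariant index of an arbitrary transversally elliptic operator as a finite sum of orbifold indices, obtained by restricting the symbol to levels of the moment map. A Witten deformation localizes the sum to its singular set, which may be arbitrary. For differential operators on oriented manifolds, an averaged form of the sum involves only even-dimensional orbifolds. This gives a fixed point formula, with no deformation, for groups of rank one acting in even dimensions. We determine exactly the torus actions on oriented manifolds for which fixed point data suffice.
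\end{abstract}

\section{Introduction}

In this paper we give a formula for the index multiplicities of every transversally elliptic operator on a closed $G$-manifold, where $G$ is a compact, connected Lie group. The Transverse Index Theorem of Prokhorenkov and Richardson \cite[Theorem 4.2]{PR} is the case in which a Witten deformation of a special form is available. We also find out when a formula in terms of fixed points holds without any deformation.

We first fix notation. The results are described in Section \ref{content} and compared with earlier work in Section \ref{history}.

\subsection{Symbols and index multiplicities}

Let $G\neq\{1\}$ act on the left by isometries on a closed, connected Riemannian manifold $M$. Fix a maximal torus $T$, a system of positive roots, and an invariant inner product identifying $\fg$ with $\fg^{\ast}$. For $X\in\fg$, put $X_{M}(x)=\frac{d}{dt}\exp(-tX)x|_{t=0}$. The moment map $\mu_{G}:T^{\ast}M\rightarrow\fg$ is given by $\langle\mu_{G}(\xi),X\rangle=\xi(X_{M})$, and $\mu$ denotes its $\ft$-component. We write $T_{G}^{\ast}M=\mu_{G}^{-1}(0)$ and $T_{T}^{\ast}M=\mu^{-1}(0)$.

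Let $E=E^{+}\oplus E^{-}$ be an equivariant Hermitian bundle, with $G$ acting on sections by $(gu)(x)=g\,u(g^{-1}x)$. Let $D^{+}:\Gamma(M,E^{+})\rightarrow\Gamma(M,E^{-})$ be an equivariant classical pseudodifferential operator with formal adjoint $D^{-}$. Let $\sigma$ be the principal symbol of $D=D^{+}+D^{-}$, where $\partial/\partial x_{j}$ has symbol $i\xi_{j}$. We assume that $D$ is \emph{transversally elliptic}: $\sigma(\xi)$ is invertible for all nonzero $\xi\in T_{G}^{\ast}M$. By \cite{A}, the irreducible representation with highest weight $\lambda$ has finite multiplicities $a_{\lambda}^{\pm}$ in $\ker D^{\pm}$, and we set
\begin{equation*}
\ind_{G}^{\lambda}(D)=a_{\lambda}^{+}-a_{\lambda}^{-}.
\end{equation*}
Composing $D^{+}$ with a power of $1+\nabla^{\ast}\nabla$ changes neither these numbers nor the values of $\sigma$ on unit covectors. We therefore always normalize $\sigma$ to be homogeneous of degree one.

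A \emph{symbol} on a locally compact $T$-space $Y$ is an equivariant, odd, self-adjoint endomorphism of a graded Hermitian bundle. Its \emph{support} is the set where it is not invertible. Symbols with compact support represent the elements of $K_{T}(Y)$ (see \cite{Seg}). The product of two symbols is $\sigma_{1}\pr\sigma_{2}=\sigma_{1}\otimes1+\epsilon\otimes\sigma_{2}$, where $\epsilon$ is the grading operator. Its square is $\sigma_{1}^{2}+\sigma_{2}^{2}$, so its support is the intersection of the two supports.

\subsection{Content of the paper: index multiplicities without a local model\label{content}}

The theorem in \cite{PR} concerns a first order differential operator $D$ and a torus. It requires an equivariant, odd, self-adjoint bundle map $Z$ such that
\begin{enumerate}
\item $Z$ has finitely many singular points;
\item $DZ+ZD$ restricts to a bundle map on each isotypic space of sections;
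\item $D$ is a Dirac operator near each singular point;
\item near each singular point, $Z$ is Clifford multiplication by $iV$, for a Killing field $V$ that generates the torus.
\end{enumerate}
Nonabelian groups are treated there when the relevant torus multiplicities are finite. We remove (1), (3), (4), the restriction on the order, and the restriction on the group. Of (2) we keep only a consequence for the symbol, and this is satisfied by $Z=0$.

In Section \ref{locSection}, we restrict a transversally elliptic symbol for a torus to one level of $\mu$ over each stratum of the action. This produces an elliptic symbol on the orbifold quotient of each stratum. Theorem \ref{locThm} recovers the original $K$-theory class from these symbols by a closed formula. Section \ref{torusSection} reduces the case of $G$ to that of $T$.

The main result is the General Transverse Index Theorem, Theorem \ref{mainThm}. It writes $\ind_{G}^{\lambda}(D)$ as a finite sum of indices of the reduced symbols, twisted by symmetric powers of normal bundles and supported near the singular set of $Z$. Away from finitely many walls, a single orbifold index remains (Corollary \ref{farCor}).

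In Section \ref{diffSection}, $D$ is a differential operator and $M$ is oriented. We show that the strata with odd-dimensional quotient disappear when the formula is averaged over the choice of level (Theorem \ref{evenThm}). Hence, if $G$ is $S^{1}$, $SU(2)$, or $SO(3)$ and $\dim M$ is even, none of (1)--(4) is needed for a fixed point formula. The multiplicities are then the averages of the two Laurent expansions of the Atiyah-Segal fixed point expression (Theorem \ref{fixedThm}). No such statement holds for any group of higher rank, and Theorem \ref{sharpThm} lists all torus actions for which the fixed points determine the index. We do not have the corresponding list for nonabelian groups of higher rank.

In Section \ref{exSection}, we derive the formula of \cite{PR} and work out examples on the sphere.

\subsection{Historical Comments\label{history}}

Atiyah and Singer \cite[Lectures 6--8]{A} filtered $K_{T}(T_{T}^{\ast}M)$ by the dimension of the orbits and split the filtration by pushing symbols along Killing fields; see also Paradan's account \cite{Par2}. The maps $\theta_{\fs}$ below, and the fact that they give a direct sum decomposition, are theirs. The components of a given class are obtained there by recursion. For linear torus actions, De Concini, Procesi, and Vergne \cite{DPV2} determined the range of the index. In \cite{DPV1} they decomposed the resulting multiplicity functions by means of the orthogonal projections of a generic vector, following ideas of Paradan. We take this device and the inequality (\ref{key}) from them. What we add in Theorem \ref{locThm} is a direct construction of the components from the symbol, on any manifold.

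Cohomological formulas for the distributional character are given in \cite{BV} and \cite{PV1}. Two general formulas for the multiplicities are known. That of Br\"{u}ning, Kamber, and Richardson \cite{BKR} involves eta invariants and integrals over desingularized strata, and it assumes a product structure for $D$ near the strata. That of Vergne \cite{V2} applies to all symbols and uses piecewise polynomial Fourier transforms of equivariant integrals. Vergne points out that for a general symbol her formula has no interpretation as an index on a reduced space. Theorem \ref{mainThm} and Corollary \ref{farCor} give such a description of the multiplicities. Localization with nonisolated singular sets has been carried out for Dirac symbols pushed by a vector field in \cite{Par1}, \cite{Bra}, \cite{PV2}, and for certain perturbations of elliptic Dirac operators in \cite{Mar}.

The use of the antipodal map in Section \ref{diffSection} goes back to the vanishing of the index of elliptic differential operators in odd dimensions \cite[Section 9]{AS3}. To our knowledge, Theorems \ref{evenThm}, \ref{fixedThm}, and \ref{sharpThm} have not appeared before.

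\section{Localization on the Cotangent Bundle\label{locSection}}

In this section, $U$ is an invariant open subset of a closed Riemannian $T$-manifold. The points of $U$ have finitely many isotropy algebras $\ft_{x}$, and the letters $\fr$ and $\fs$ always denote such algebras. The stratum
\begin{equation*}
U_{\fs}=\{x\in U\mid\ft_{x}=\fs\}
\end{equation*}
is open in the fixed point set of the torus $S=\exp\fs$, and $T/S$ acts on it with finite stabilizers. Thus $T_{T}^{\ast}U_{\fs}$ is a vector bundle, whose quotient by $T$ is the cotangent bundle of the orbifold $U_{\fs}/T$. If $N_{\fs}$ is the normal bundle of $U_{\fs}$, identified with its dual, then
\begin{equation*}
T_{T}^{\ast}U|_{U_{\fs}}=T_{T}^{\ast}U_{\fs}\oplus N_{\fs}.
\end{equation*}
We identify $N_{\fs}$ equivariantly with a tubular neighborhood of $U_{\fs}$ in $U$. Its points off the zero section have isotropy algebras properly contained in $\fs$.

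For $\gamma\in\ft$, write $\gamma=\gamma_{\fs}+\gamma^{\fs}$ with $\gamma_{\fs}\in\fs$ and $\gamma^{\fs}\in\fs^{\perp}$.

\begin{definition}
The vector $\gamma$ is \emph{generic} if $\gamma_{\fr}\neq\gamma_{\fs}$ whenever $\fr\subsetneq\fs$.
\end{definition}

The generic vectors form the complement of finitely many proper subspaces. We call the finitely many components of this set \emph{chambers}. Fix a generic $\gamma$. Then
\begin{equation}
\langle\gamma^{\fr},\gamma_{\fs}\rangle=|\gamma_{\fs}-\gamma_{\fr}|^{2}>0\quad\text{if }\fr\subsetneq\fs.  \label{key}
\end{equation}

The vector $\gamma_{\fs}$ acts invertibly on the fibers of $N_{\fs}$. Indeed, the isotropy algebra $\fr\subsetneq\fs$ of a nonzero vector killed by $\gamma_{\fs}$ would satisfy $\gamma_{\fr}=\gamma_{\fs}$. Hence $N_{\fs}\otimes\C=N_{\fs}^{+}\oplus N_{\fs}^{-}$, where $N_{\fs}^{\pm}$ is the sum of the $S$-weight bundles whose weights $\kappa$ satisfy $\pm\langle\kappa,\gamma_{\fs}\rangle>0$. For $\eta\in N_{\fs}$ with component $\eta^{+}\in N_{\fs}^{+}$, let
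\begin{equation*}
c_{+}(\eta)=(\eta^{+}\wedge)+(\eta^{+}\wedge)^{\ast}\quad\text{on }\Lambda N_{\fs}^{+}.
\end{equation*}
Then $\tau\mapsto\tau\pr c_{+}$ is the Thom isomorphism $K_{T}(T_{T}^{\ast}U_{\fs})\rightarrow K_{T}(T_{T}^{\ast}U|_{U_{\fs}})$.

Let $B\subset\ft$ be a closed ball about the origin that contains $\gamma$.

\begin{lemma}
\label{extLemma}Restriction $K_{T}(\mu^{-1}(B))\rightarrow K_{T}(T_{T}^{\ast}U)$ is an isomorphism.
\end{lemma}

\begin{proof}
Scaling the covectors identifies the complement of $T_{T}^{\ast}U$ in $\mu^{-1}(B)$ with $\mu^{-1}(\partial B)\times(0,1]$. This space has vanishing $K$-theory in both degrees. Now apply the exact sequence of the pair.
\end{proof}

We identify these two groups from now on. For $x\in U_{\fs}$, the map $\mu$ sends $T_{x}^{\ast}U$ onto $\fs^{\perp}$. Let $\gamma^{\sharp}(x)$ be the shortest covector at $x$ with moment $\gamma^{\fs}$. It is a smooth invariant section of $T^{\ast}U_{\fs}$, orthogonal to $T_{T}^{\ast}U$.

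\begin{lemma}
\label{properLemma}If $\gamma(t)$, $0\leq t\leq1$, is a path of generic vectors in $B$, then $(t,\xi)\mapsto\xi+\gamma(t)^{\sharp}$ is a proper map from $[0,1]\times T_{T}^{\ast}U|_{U_{\fs}}$ to $\mu^{-1}(B)$.
\end{lemma}

\begin{proof}
Suppose that $t_{n}\rightarrow t$ and $\xi_{n}+\gamma(t_{n})^{\sharp}\rightarrow\zeta\in T_{x}^{\ast}U$. Then $\ft_{x}\supseteq\fs$, and $\mu(\zeta)=\gamma(t)^{\fs}$ is orthogonal to $\ft_{x}$. So the projections of $\gamma(t)$ to $\ft_{x}$ and to $\fs$ are equal, and genericity gives $\ft_{x}=\fs$. Thus $x\in U_{\fs}$, and $\xi_{n}$ converges to $\zeta-\gamma(t)^{\sharp}(x)$.
\end{proof}

\begin{definition}
For $u\in K_{T}(T_{T}^{\ast}U)$, the \emph{reduced class} $r_{\fs}u=r_{\fs}^{\gamma}u\in K_{T}(T_{T}^{\ast}U_{\fs})$ is defined by requiring that $(r_{\fs}u)\pr c_{+}$ be the pullback of $u$ under
\begin{equation*}
T_{T}^{\ast}U|_{U_{\fs}}\rightarrow\mu^{-1}(B),\qquad\xi\mapsto\xi+\gamma^{\sharp}.
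\end{equation*}
\end{definition}

The map $r_{\fs}$ is independent of $B$ and commutes with extension by zero from invariant open subsets. By Lemma \ref{properLemma}, it depends only on the chamber of $\gamma$. Note that $r_{\fs}u$ has compact support even when $U_{\fs}$ is not closed.

Next we recall the pushed symbols. Put $F=U_{\fs}$, $N=N_{\fs}$, and $\beta=\gamma_{\fs}$. An invariant metric connection on $N$ lets us write the points of $T^{\ast}N$ as $(x,v;\xi,\eta)$, with $\xi\in T_{x}^{\ast}F$ and $v,\eta\in N_{x}$. Let $\xi_{0}$ be the orthogonal projection of $\xi$ to $T_{T}^{\ast}F$. The vector field $\beta_{N}$ is vertical and linear on each fiber. For a compactly supported symbol $\tau$ on $T_{T}^{\ast}F$, define
\begin{equation*}
(\theta_{\fs}\tau)(x,v;\xi,\eta)=\tau(x,\xi_{0})\pr c_{+}(\eta+\beta_{N}(v)).
\end{equation*}

\begin{lemma}
\label{orthLemma}The support of $\theta_{\fs}\tau$ meets $\mu^{-1}(B)$ in a compact set, so that extension by zero defines a homomorphism $\theta_{\fs}:K_{T}(T_{T}^{\ast}U_{\fs})\rightarrow K_{T}(T_{T}^{\ast}U)$. Moreover, $r_{\fs}\theta_{\fs}$ is the identity, and $r_{\fr}\theta_{\fs}=0$ for $\fr\neq\fs$.
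\end{lemma}

\begin{proof}
On the support, $(x,\xi_{0})$ lies in a compact set and $\eta=-\beta_{N}(v)$. Therefore
\begin{equation}
\langle\mu,\beta\rangle=\langle\eta,\beta_{N}(v)\rangle=-|\beta_{N}(v)|^{2}\leq0.  \label{negative}
\end{equation}
If $\mu\in B$, this bounds $v$ and $\eta$. For $X\in\fs^{\perp}$, the numbers $\langle\mu,X\rangle$ and $\xi(X_{F})$ differ by an expression bilinear in $(v,\eta)$. So each $\xi(X_{F})$ is bounded, and hence so is $\xi-\xi_{0}$. This proves compactness. The same argument applies to homotopies of $\tau$.

At $v=0$ and $\xi=\xi_{0}+\gamma^{\sharp}$, the symbol is $\tau(x,\xi_{0})\pr c_{+}(\eta)$. Thus $r_{\fs}\theta_{\fs}\tau=\tau$.

Let $\fr\neq\fs$. If $U_{\fr}$ does not meet $N$, then clearly $r_{\fr}\theta_{\fs}\tau=0$. Otherwise $\fr\subsetneq\fs$. The class $r_{\fr}\theta_{\fs}\tau$ is computed on the level $\mu=\gamma^{\fr}$, where $\langle\mu,\beta\rangle>0$ by (\ref{key}). By (\ref{negative}), the symbol is invertible on this level, so the class is zero.
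\end{proof}

\begin{theorem}
(Symbol Localization Theorem)\label{locThm} For every generic $\gamma$, the maps $r_{\fs}$ define an isomorphism from $K_{T}(T_{T}^{\ast}U)$ to $\bigoplus_{\fs}K_{T}(T_{T}^{\ast}U_{\fs})$, and
\begin{equation*}
u=\sum_{\fs}\theta_{\fs}r_{\fs}u\quad\text{for all }u\in K_{T}(T_{T}^{\ast}U).
\end{equation*}
\end{theorem}

\begin{proof}
By Lemma \ref{orthLemma}, it suffices to prove the displayed identity. We use induction on the number of isotropy algebras, starting from $U=\varnothing$.

Let $\fs$ be a maximal isotropy algebra. Then $U_{\fs}$ is closed in $U$, so $(t,\xi)\mapsto\xi+t\gamma^{\sharp}$ is a proper homotopy on $[0,1]\times T_{T}^{\ast}U|_{U_{\fs}}$. Hence the restriction of any class $w$ to $T_{T}^{\ast}U|_{U_{\fs}}$ is $(r_{\fs}w)\pr c_{+}$. In particular, $u-\theta_{\fs}r_{\fs}u$ restricts to zero there. By exactness, it is the extension by zero of a class $u'$ on $U'=U\setminus U_{\fs}$.

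For $\fr\neq\fs$, the stratum $U_{\fr}$ and its tubular neighborhood lie in $U'$, because $\fs$ is maximal. Lemma \ref{orthLemma} gives $r_{\fr}u'=r_{\fr}u$. By induction, $u'=\sum_{\fr\neq\fs}\theta_{\fr}r_{\fr}u$.
\end{proof}

We write $\ind_{T}^{b}$ for the multiplicity of the weight $b$ in the index. The following facts are known.

\begin{enumerate}
\item[(A)] The number $\ind_{T}^{b}$ of a transversally elliptic operator depends only on the class of its symbol. It defines a homomorphism on $K_{T}(T_{T}^{\ast}U)$ that commutes with extension by zero \cite[Lectures 2 and 3]{A}.

\item[(B)] For $\tau\in K_{T}(T_{T}^{\ast}U_{\fs})$, the number $\ind_{T}^{b}(\tau)$ is the index on the orbifold $U_{\fs}/T$ of the elliptic symbol $\tau_{b}=[\tau\otimes\C_{-b}]^{S}$. By Kawasaki's theorem (\cite{Kaw}; see also \cite{V1}),
\begin{equation}
\ind_{T}^{b}(\tau)=\sum_{h}\int_{T^{\ast}(U_{\fs}^{h}/T)}\mathrm{ch}_{h}(\tau_{b})\,\mathcal{A}_{h}.  \label{kawasaki}
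\end{equation}
Here $h$ runs over the finitely many elements of $T/S$ whose fixed point set $U_{\fs}^{h}$ is nonempty, and $\mathrm{ch}_{h}$ is the Chern character twisted by $h$. The form $\mathcal{A}_{h}$ is pulled back from $U_{\fs}^{h}/T$ and is independent of $\tau$ and $b$. The cotangent bundles carry the symplectic orientation.

\item[(C)] For $\tau\in K_{T}(T_{T}^{\ast}U_{\fs})$,
\begin{equation*}
\ind_{T}^{b}(\theta_{\fs}\tau)=\sum_{k\geq0}\ind_{T}^{b}(\tau\otimes\Sym^{k}N_{\fs}^{-}).
\end{equation*}
For a vector space this is \cite[Theorem 8.1]{A}; our signs are those of \cite[Section 2.2]{V2}. For a bundle it follows by applying the multiplicative and free action properties of the index to the unitary frame bundle; see \cite[Section 3]{Par2} and \cite[Section 5]{Par1}.
\end{enumerate}

Statements (B) and (C) pass from compact manifolds to compactly supported classes by excision. The sum in (C) is finite. Indeed, $\tau$ has finitely many $S$-weights, while the pairings of $\gamma_{\fs}$ with the weights of $\Sym^{k}N_{\fs}^{-}$ tend to $-\infty$. We put
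\begin{equation}
I_{\fs}^{b}(u,\gamma)=\sum_{k\geq0}\ind_{T}^{b}\left(r_{\fs}^{\gamma}u\otimes\Sym^{k}N_{\fs}^{-}\right).  \label{localTerm}
\end{equation}
This is a finite sum of orbifold indices, each given by (\ref{kawasaki}). Theorem \ref{locThm} and (C) give the following.

\begin{corollary}
\label{torusCor}For every $u\in K_{T}(T_{T}^{\ast}U)$, every weight $b$, and every generic $\gamma$, we have $\ind_{T}^{b}(u)=\sum_{\fs}I_{\fs}^{b}(u,\gamma)$.
\end{corollary}

\section{Passing from the Lie group to its maximal torus\label{torusSection}}

A $G$-transversally elliptic operator need not be $T$-transversally elliptic. We use an operator form of the reduction to the maximal torus in \cite[Lecture 4]{A} and \cite[Section 4]{Par1}.

Choose unit root vectors $X_{\alpha}\in\fg\otimes\C$, and let $\fn$ be the span of the $X_{-\alpha}$ with $\alpha>0$. Let $\mathcal{L}_{X}$ be the infinitesimal action of $X$ on sections of $E$. On $\Gamma(M,E)\otimes\Lambda\fn$, define
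\begin{equation*}
A=\sum_{\alpha>0}\mathcal{L}_{X_{\alpha}}\otimes(X_{-\alpha}\wedge),\qquad Q=A+A^{\ast},\qquad\widehat{D}=D+\epsilon Q,
\end{equation*}
where $\epsilon$ is the grading of $E$. These operators are $T$-equivariant. Since $D$ commutes with $Q$, we have $\widehat{D}^{2}=D^{2}+Q^{2}$. The symbol of $\widehat{D}$ is $\widehat{\sigma}=\sigma\pr q$, where $q$ is linear in $\xi$ and
\begin{equation*}
q(\xi)^{2}=\sum_{\alpha>0}|\langle\mu_{G}(\xi),X_{\alpha}\rangle|^{2}.
\end{equation*}
The support of $q$ meets $T_{T}^{\ast}M$ exactly in $T_{G}^{\ast}M$, so $\widehat{D}$ is $T$-transversally elliptic. If $G=T$, then $\widehat{D}=D$.

\begin{proposition}
\label{torusProp}For every dominant weight $\lambda$, $\ind_{G}^{\lambda}(D)=\ind_{T}^{\lambda}(\widehat{D})$.
\end{proposition}

\begin{proof}
We have $\ker\widehat{D}=\ker D\cap\ker Q$, and its subspace of weight $\lambda$ is finite-dimensional. The projections onto the $G$-isotypic components of $\Gamma(M,E)$ commute with $D$, $Q$, and $T$. So this subspace is the direct sum of its intersections with the spaces $(\ker D)^{\nu}\otimes\Lambda\fn$, where $\nu$ runs over the dominant weights.

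Each space $(\ker D)^{\nu}\otimes\Lambda\fn$ is finite-dimensional, and $Q$ is odd and self-adjoint on it. Hence the kernel of $Q$ on it has the same graded $T$-character as the whole space. By the Weyl character formula, this is
\begin{equation*}
\ind_{G}^{\nu}(D)\,\chi_{\nu}\prod_{\alpha>0}(1-e^{-\alpha})=\ind_{G}^{\nu}(D)\sum_{w}\mathrm{sign}(w)\,e^{w(\nu+\varrho)-\varrho},
\end{equation*}
where $w$ runs over the Weyl group and $\varrho$ is half the sum of the positive roots. The only dominant exponent on the right is $\nu$, so only $\nu=\lambda$ contributes.
\end{proof}

\section{Perturbations and the Index Theorem\label{mainSection}}

\begin{definition}
An \emph{admissible perturbation} of $D$ is a $G$-equivariant, odd, self-adjoint bundle map $Z:E\rightarrow E$ such that
\begin{equation*}
\sigma(\xi)Z+Z\sigma(\xi)=0\quad\text{for all }\xi\in T_{G}^{\ast}M.
\end{equation*}
Its \emph{singular set} $\Sigma$ is the set of points where it is not invertible.
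\end{definition}

No regularity of $\Sigma$ is assumed. The map $Z=0$ is always admissible, with $\Sigma=M$. The next lemma is proved in the Appendix.

\begin{lemma}
\label{admLemma}If $D$ is a first order differential operator, then condition (2) of Section \ref{content} implies that $Z$ is admissible.
\end{lemma}

Let $Z$ be admissible, and let $U_{1},\dots,U_{p}$ be disjoint $T$-invariant open sets that cover $\Sigma$. For $s\geq0$, put
\begin{equation*}
\widehat{\sigma}_{s}=(\sigma+sZ)\pr q.
\end{equation*}
On $T_{G}^{\ast}M$ we have $(\sigma+sZ)^{2}=\sigma^{2}+s^{2}Z^{2}$. So the support of $\widehat{\sigma}_{s}$ in $T_{T}^{\ast}M$ is the zero section for $s=0$, and it is the part of the zero section over $\Sigma$ for $s>0$. Thus the restriction of $\widehat{\sigma}_{s}$ to $U_{i}$ defines a class
\begin{equation*}
u_{i}\in K_{T}(T_{T}^{\ast}U_{i})
\end{equation*}
that is independent of $s>0$. The class of $\widehat{\sigma}$ is the sum of the extensions by zero of the $u_{i}$.

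\begin{lemma}
\label{largeLemma}Fix the ball $B$. For all large $s$, the support of $\widehat{\sigma}_{s}$ in $\mu^{-1}(B)$ is compact and lies over $U_{1}\cup\dots\cup U_{p}$.
\end{lemma}

\begin{proof}
Since $\widehat{\sigma}_{s}(\xi)=s\,\widehat{\sigma}_{1}(\xi/s)$, it suffices to prove this for the support of $\widehat{\sigma}_{1}$ in $\mu^{-1}(s^{-1}B)$. If it fails, there are points $\xi_{n}$ in the support of $\widehat{\sigma}_{1}$ with $\mu(\xi_{n})\rightarrow0$ that either tend to infinity, or are bounded and lie over the complement of the $U_{i}$. In the first case, $\xi_{n}/|\xi_{n}|$ accumulates at a unit covector in $T_{T}^{\ast}M$ at which $\widehat{\sigma}$ is not invertible. In the second case, $\xi_{n}$ accumulates at a point of the support of $\widehat{\sigma}_{1}$ in $T_{T}^{\ast}M$ that does not lie over $\Sigma$. Both are impossible.
\end{proof}

For large $s$, therefore, $\widehat{\sigma}_{s}$ itself represents the extension of $u_{i}$ given by Lemma \ref{extLemma}. Combining Proposition \ref{torusProp}, (A), and Corollary \ref{torusCor}, we obtain the main theorem.

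\begin{theorem}
(General Transverse Index Theorem)\label{mainThm} Let $D$ be any $G$-transversally elliptic operator on $M$, and let $Z$ be any admissible perturbation. For each $i$, choose a vector $\gamma_{i}\in\ft$ that is generic for $U_{i}$. Then for every dominant weight $\lambda$,
\begin{equation*}
\ind_{G}^{\lambda}(D)=\sum_{i=1}^{p}\sum_{\fs}\sum_{k\geq0}\ind_{T}^{\lambda}\left(r_{\fs}^{\gamma_{i}}u_{i}\otimes\Sym^{k}N_{\fs}^{-}\right).
\end{equation*}
The sum is finite, and each term is the index of an elliptic symbol on the orbifold $(U_{i})_{\fs}/T$. For large $s$, the reduced class $r_{\fs}^{\gamma_{i}}u_{i}$ corresponds under the Thom isomorphism to the symbol $\xi\mapsto\widehat{\sigma}_{s}(\xi+\gamma_{i}^{\sharp})$.
\end{theorem}

In the next corollary we take $Z=0$, $U_{1}=M$, and $u=[\widehat{\sigma}]$.

\begin{corollary}
\label{farCor}There is a constant $C$, depending only on $D$, with the following property. If $\gamma$ is generic and $|\gamma-\lambda|\leq1$, then $I_{\fs}^{\lambda}(u,\gamma)=0$ unless $|\lambda_{\fs}|\leq C$. In particular, suppose that $\lambda$ is dominant and has distance greater than $C$ from $\fs^{\perp}$ for each isotropy algebra $\fs\neq0$. Then $\ind_{G}^{\lambda}(D)$ is the index of the single elliptic symbol induced by $\widehat{\sigma}\otimes\C_{-\lambda}$ on the reduced space $\mu^{-1}(\gamma)/T\cong T^{\ast}(M_{0}/T)$, where $M_{0}$ is the set on which $T$ acts locally freely.
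\end{corollary}

\begin{proof}
There are finitely many chambers, so the $S$-weights of all the classes $r_{\fs}^{\gamma}u$ have length at most some $C_{0}$. If $I_{\fs}^{\lambda}(u,\gamma)\neq0$, then $\lambda_{\fs}$ is the sum of such a weight and a weight of some $\Sym^{k}N_{\fs}^{-}$. Hence
\begin{equation*}
|\gamma_{\fs}|^{2}-|\gamma_{\fs}|\leq\langle\lambda,\gamma_{\fs}\rangle\leq C_{0}|\gamma_{\fs}|,
\end{equation*}
and $|\lambda_{\fs}|\leq C_{0}+2$. Under the last hypothesis, only $\fs=0$ can contribute, and $N_{0}=0$. If $M_{0}$ is empty, the multiplicity is zero.
\end{proof}

\begin{remark}
Disconnected groups are covered as well. Embed a compact group $G$ in $U(n)$. By the induction theorem \cite[Theorem 4.1]{A}, the multiplicity of $V_{\rho}$ in the index of $\sigma$ equals the multiplicity of the trivial representation in the index of the symbol that $\sigma\otimes V_{\rho}^{\ast}$ induces on $U(n)\times_{G}M$. Theorem \ref{mainThm} applies to the latter.
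\end{remark}

\section{Applications to Differential Operators\label{diffSection}}

In this section, $M$ is oriented, $Z=0$, and $u=[\widehat{\sigma}]$. Let $a(\xi)=-\xi$ be the antipodal map. If $D$ is a differential operator, then $a^{\ast}\sigma=\pm\sigma$, and $a^{\ast}q=-q$. A symbol is homotopic to its negative through symbols with the same support, by multiplying its two off-diagonal blocks by $e^{\pm it}$. Therefore
\begin{equation}
a^{\ast}u=u.  \label{antipodal}
\end{equation}

Let $d_{\fs}=\dim M-\dim\ft+\dim\fs$ be the codimension of the $T$-orbits in $M_{\fs}$. Since $N_{\fs}$ has even rank, $d_{\fs}$ has the parity of $\dim M_{\fs}/T$. Let $\overline{I}_{\fs}^{\,b}(u)$ be the average of $I_{\fs}^{b}(u,\gamma)$ over the unit sphere in $\ft$. This is a finite sum over the chambers, weighted by their normalized solid angles.

\begin{lemma}
\label{parityLemma}For every $w\in K_{T}(T_{T}^{\ast}M)$, we have $\overline{I}_{\fs}^{\,b}(a^{\ast}w)=(-1)^{d_{\fs}}\,\overline{I}_{\fs}^{\,b}(w)$.
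\end{lemma}

\begin{proof}
Put $F=M_{\fs}$. The manifold $F$ is orientable, because $M$ is oriented and $N_{\fs}$ has a complex structure. The connected group $T/S$ preserves orientation, so every $F^{h}$ has even codimension in $F$. Hence $a$ multiplies the orientation of each $T^{\ast}(F^{h}/T)$ by $(-1)^{d_{\fs}}$. It also fixes the form $\mathcal{A}_{h}$. By (\ref{kawasaki}),
\begin{equation}
\ind_{T}^{b}(a^{\ast}\tau)=(-1)^{d_{\fs}}\ind_{T}^{b}(\tau)\quad\text{for all }\tau\in K_{T}(T_{T}^{\ast}F).  \label{orbifoldParity}
\end{equation}

Let $\gamma'=\gamma_{\fs}-\gamma^{\fs}$ be the reflection of $\gamma$ in $\fs$. For almost every $\gamma$, both vectors are generic. They define the same bundles $N_{\fs}^{\pm}$, and $(\gamma')^{\sharp}=-\gamma^{\sharp}$ on $F$. So the pullback of $a^{\ast}w$ under $\xi\mapsto\xi+(\gamma')^{\sharp}$ is $a^{\ast}\big((r_{\fs}^{\gamma}w)\pr c_{+}\big)$. Since $a^{\ast}c_{+}=-c_{+}$ is homotopic to $c_{+}$, we get
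\begin{equation*}
r_{\fs}^{\gamma'}(a^{\ast}w)=a^{\ast}(r_{\fs}^{\gamma}w).
\end{equation*}
Now (\ref{orbifoldParity}) gives $I_{\fs}^{b}(a^{\ast}w,\gamma')=(-1)^{d_{\fs}}I_{\fs}^{b}(w,\gamma)$. The reflection preserves the measure on the sphere, and the lemma follows by averaging.
\end{proof}

We average Theorem \ref{mainThm} over $\gamma$. By (\ref{antipodal}) and Lemma \ref{parityLemma}, the terms with $d_{\fs}$ odd vanish, and we obtain the following.

\begin{theorem}
\label{evenThm}If $D$ is a $G$-transversally elliptic differential operator on the oriented manifold $M$, then for every dominant weight $\lambda$,
\begin{equation*}
\ind_{G}^{\lambda}(D)=\sum_{\fs\,:\,d_{\fs}\ \mathrm{even}}\overline{I}_{\fs}^{\,\lambda}(u).
\end{equation*}
\end{theorem}

Suppose now that $G$ has rank one. Identify $T$ with the unit circle, with coordinate $z$, so that $\Delta(z)=\prod_{\alpha>0}(1-e^{-\alpha})$ is $1$, $1-z^{-2}$, or $1-z^{-1}$ for $G=S^{1}$, $SU(2)$, or $SO(3)$, respectively. Let $N$ be the normal bundle of the fixed point set $M^{T}$. A covector in $T^{\ast}M^{T}$ is $T$-invariant, so $\mu_{G}$ maps it into $\ft$, and its $\ft$-moment is zero. Hence $T^{\ast}M^{T}\subset T_{G}^{\ast}M$, and $\sigma$ restricts to an elliptic symbol on $M^{T}$. We may thus form the rational function
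\begin{equation*}
L(z)=\Delta(z)\,\ind_{M^{T}}\left(\frac{[\sigma|_{T^{\ast}M^{T}}](z)}{\Lambda_{-1}(N\otimes\C)(z)}\right),
\end{equation*}
where $\Lambda_{-1}=\sum(-1)^{k}\Lambda^{k}$. Apart from the factor $\Delta$, this is the fixed point expression of \cite{ASe}. If the fixed points are isolated, then
\begin{equation*}
L(z)=\Delta(z)\sum_{x\in M^{T}}\frac{\mathrm{tr}(z|E_{x}^{+})-\mathrm{tr}(z|E_{x}^{-})}{\det(1-z|T_{x}M)}.
\end{equation*}
Let $L_{0}[n]$ and $L_{\infty}[n]$ be the coefficients of $z^{n}$ in the Laurent expansions of $L$ at $0$ and at $\infty$.

\begin{theorem}
(Fixed Point Theorem)\label{fixedThm} Let $G$ have rank one, and let $M$ be oriented and of even dimension. Then every $G$-transversally elliptic differential operator $D$ satisfies
\begin{equation*}
\ind_{G}^{n}(D)=\tfrac{1}{2}\left(L_{0}[n]+L_{\infty}[n]\right)
\end{equation*}
for every dominant weight $n$.
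\end{theorem}

\begin{proof}
The only possible isotropy algebras are $0$ and $\ft$, and $d_{0}$ is odd. By Theorem \ref{evenThm}, the multiplicity is the average of $I_{\ft}^{n}(u,\gamma)$ over the two unit vectors $\gamma$.

On $M^{T}$ we have $\gamma^{\sharp}=0$, and $q$ vanishes on $T^{\ast}M^{T}$. Restricting $(r_{\ft}u)\pr c_{+}$ to $T^{\ast}M^{T}$ therefore gives
\begin{equation*}
r_{\ft}u\cdot\Lambda_{-1}N^{+}=\Delta\cdot[\sigma|_{T^{\ast}M^{T}}].
\end{equation*}
Let $\gamma>0$. In the ring $K(M^{T})((z^{-1}))$, the element $\Lambda_{-1}N^{+}$ is invertible, because its leading coefficient is a line bundle up to sign. The inverse of $\Lambda_{-1}N^{-}$ in this ring is $\sum_{k}\Sym^{k}N^{-}$. Thus $r_{\ft}u\cdot\sum_{k}\Sym^{k}N^{-}$ is the expansion at $\infty$ of $\Delta\,[\sigma|_{T^{\ast}M^{T}}]/\Lambda_{-1}(N\otimes\C)$, and $I_{\ft}^{n}(u,\gamma)=L_{\infty}[n]$. In the same way, $\gamma<0$ gives $L_{0}[n]$.
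\end{proof}

\begin{remark}
Every group of rank at least two violates any such formula. Let $T'\subset T$ be a subtorus of codimension two. Then $G/T'$ is orientable, has even dimension, and has no $T$-fixed points. The zero operator from functions to the zero bundle is transversally elliptic, and its index $L^{2}(G/T')$ is not zero.
\end{remark}

For a torus, no orbit of even codimension can be disregarded, even among first order operators. This is the content of the next proposition, whose proof is in the Appendix.

\begin{proposition}
\label{orbitProp}Let $G=T$, let $\mathcal{O}$ be an orbit of even codimension in the oriented manifold $M$, and fix a neighborhood of $\mathcal{O}$. There is a first order transversally elliptic differential operator $D^{+}$ with nonzero index that agrees outside this neighborhood with
\begin{equation*}
(d+d^{\ast})\otimes1:\Gamma(M,\Lambda T^{\ast}M\otimes W^{+})\rightarrow\Gamma(M,\Lambda T^{\ast}M\otimes W^{+})
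\end{equation*}
for some representation $W^{+}$ of $T$.
\end{proposition}

\begin{theorem}
\label{sharpThm}Let a torus $T$ of dimension $m\geq1$ act effectively on a closed, connected, oriented manifold $M$. The following are equivalent.
\begin{enumerate}
\item[(a)] Any two transversally elliptic differential operators of the same order that agree near $M^{T}$ have the same index.
\item[(b)] Statement (a) holds for operators of first order.
\item[(c)] Every orbit of positive dimension has odd codimension.
\item[(d)] The number $\dim M-m$ is odd, and either $m=1$ or the action is locally free.
\end{enumerate}
\end{theorem}

\begin{proof}
If (c) holds, then only $\fs=\ft$ can contribute in Theorem \ref{evenThm}. That term depends only on the symbol over $M^{T}$, so (a) holds. Clearly (a) implies (b). The operator $(d+d^{\ast})\otimes1$ in Proposition \ref{orbitProp} is self-adjoint and has index zero, so (b) implies (c).

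It is clear that (d) implies (c). Conversely, if $\fs\neq0$, then $N_{\fs}$ has nonzero fibers, because the action is effective and $M$ is connected. A nonzero vector in an irreducible $S$-summand of a fiber has an isotropy algebra of codimension one in $\fs$. So orbits of dimension $m$ always occur, and orbits of dimension $m-1$ occur unless the action is locally free. Hence (c) implies (d).
\end{proof}

\section{Examples\label{exSection}}

\subsection{Clifford multiplication by a Killing field}

Assume (1)--(4) of Section \ref{content}, with $G=T$. We take the $U_{i}$ to be small balls about the singular points $\overline{x}$. On such a ball, $V=\mathbf{v}_{M}$ for an element $\mathbf{v}\in\ft$ that generates a dense subgroup, and
\begin{equation*}
\sigma+sZ=ic(\xi+sV),
\end{equation*}
where $c$ is Clifford multiplication. On the support of this symbol, $\langle\mu,\mathbf{v}\rangle=-s|V|^{2}\leq0$. Since $\mathbf{v}$ lies in no isotropy algebra $\fs\neq\ft$, we may choose a generic $\gamma$ so close to $\mathbf{v}$ that $\langle\gamma^{\fs},\mathbf{v}\rangle>0$ for all such $\fs$. Then the symbol is invertible on the levels $\mu=\gamma^{\fs}$, and only the fixed point $\overline{x}$ contributes.

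We now use the notation of \cite[Section 3]{PR}, where the action of $g$ is our action of $g^{-1}$. The weights of $N^{-}$ are the vectors $-\mathbf{k}_{h}$, and the $j$th coordinate line of $E_{\overline{x}}$ has weight $-\mathbf{a}_{j}$. As a Clifford module, $E_{\overline{x}}=\Lambda N^{+}\otimes W$, where the graded space $W$ is the common $(-1)$-eigenspace of the operators $ic(dx_{h})c(dy_{h})$. That is, $W$ is spanned by the lines with $\varepsilon_{jh}=-1$ for all $h$. The reduced class is $W$, and (\ref{localTerm}) for the weight $\mathbf{b}$ becomes
\begin{equation*}
\sum_{j\,:\,\varepsilon_{jh}=-1\text{ for all }h}\mathrm{sign}(j)\cdot\#\Big\{\mathbf{m}\in\mathbb{Z}_{\leq0}^{n}\ \Big|\ \sum_{h}m_{h}\mathbf{k}_{h}=\mathbf{a}_{j}+\mathbf{b}\Big\}.
\end{equation*}
Summing over $\overline{x}$ gives \cite[Theorem 4.2]{PR}.

Without (4), the other strata are needed even at a nondegenerate isolated singular point. For the standard circle action on $\C$, take $\beta>0$ and add the symbols $c_{+}(\eta+\beta_{N}(v))$ and $c_{+}(\eta-\beta_{N}(v))$, reversing the grading of the second. The reduced class at the origin is zero. By (C), applied with both signs of $\gamma$, the index is $\sum_{k\leq0}z^{k}+\sum_{k\geq1}z^{k}$. All of it comes from the open stratum.

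\subsection{A transversally elliptic operator for the circle}

The operator of \cite[Section 6.3]{PR} is given in spherical coordinates on $S^{2}$ by
\begin{equation*}
D^{+}=-e^{i\theta}\left(\partial_{\phi}+i\cot\phi\,\partial_{\theta}\right).
\end{equation*}
The circle rotates $S^{2}$ with speed two, and it acts on $E^{\pm}$ at both poles with weights $\pm1$. Thus
\begin{equation*}
L(z)=\frac{2(z-z^{-1})}{(1-z^{2})(1-z^{-2})}=\frac{2z}{1-z^{2}}.
\end{equation*}
Theorem \ref{fixedThm} gives the multiplicity $\mathrm{sign}(n)$ for odd $n$ and $0$ for even $n$. This agrees with \cite{PR}, and no perturbation was needed.

In Theorem \ref{mainThm} with $Z=0$ and $\gamma>0$, the poles contribute $-2$ at each negative odd $n$. The reduced symbol on the interval $0<\phi<\pi$ is $i\xi_{\phi}-\kappa\cot\phi$ with $\kappa>0$, up to a unit, and it contributes $1$ at each odd $n$. The total is the same.

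\subsection{An operator that is not transversally elliptic for the torus}

Consider the zero operator from functions to the zero bundle on $S^{2}=SU(2)/T$. Its nonzero torus multiplicities are infinite, and it is given in \cite[Section 6.2]{PR} as a case to which the method there does not apply. Here
\begin{equation*}
L(z)=\frac{2(1-z^{-2})}{(1-z^{2})(1-z^{-2})}=\frac{2}{1-z^{2}}.
\end{equation*}
Theorem \ref{fixedThm} gives the multiplicity $1$ for even $n\geq0$ and $0$ for odd $n$, which is the decomposition of $L^{2}(S^{2})$ into spherical harmonics. On $\mathbb{R}P^{2}$ there is only one fixed point, and the formula would give $\frac{1}{2}$ at $n=0$. So orientability cannot be omitted from Theorems \ref{evenThm} and \ref{fixedThm}.

\section{Appendix}

\subsection{Proof of Lemma \protect\ref{admLemma}}

\begin{proof}
Let $f$ be a smooth invariant function. Multiplication by $f$ preserves each isotypic space of sections and commutes with bundle maps. So by (2) the bundle map
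\begin{equation*}
[DZ+ZD,f]=-i\left(\sigma(df)Z+Z\sigma(df)\right)
\end{equation*}
annihilates each isotypic space. These spaces span a dense subspace, so the bundle map is zero. Given $\xi\in T_{G}^{\ast}M$ at $x$, choose $f$ equal to half the squared distance to the orbit $Gx$ near that orbit. The value of $t^{-1}df$ at $\exp_{x}(t\xi)$ tends to $\xi$ as $t\rightarrow0$. Hence $\sigma(\xi)Z+Z\sigma(\xi)=0$.
\end{proof}

\subsection{Proof of Proposition \protect\ref{orbitProp}}

\begin{proof}
Let $H$ be the stabilizer of a point of $\mathcal{O}$, and let $V$ be the slice representation, of dimension $2r$. If $r=0$, then $M=\mathcal{O}$, and the zero operator from functions to the zero bundle will do. Let $r>0$, and identify a small neighborhood of $\mathcal{O}$ with $U=T\times_{H}V$. Since $M$ is oriented, $H$ preserves an orientation of $V$.

Let $P\subset T^{\ast}U$ be the annihilator of the vector fields $X_{M}$ with $X\in\mathfrak{h}^{\perp}$. This is an oriented invariant subbundle of rank $2r$. It contains $T_{T}^{\ast}U$, and its restriction to the slice is isomorphic to $T^{\ast}V$. Write $\xi=\xi'+\xi''$ with $\xi'\in P$ and $\xi''\perp P$.

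Let $\Omega=\Lambda T^{\ast}M\otimes\C$, and let $C(\xi)$ be the symbol of $d+d^{\ast}$ on $\Omega$. For an oriented orthonormal frame $e_{1},\dots,e_{2r}$ of $P$, the involution $i^{-r}C(e_{1})\cdots C(e_{2r})$ anticommutes with $C(\xi')$ and commutes with $C(\xi'')$. Let $\Omega_{\pm}$ be its eigenbundles over $U$.

Let $W^{+}\oplus W^{-}$ be the chirality decomposition of $\Lambda V\otimes\C$. Let $g(v):W^{+}\rightarrow W^{-}$ be Clifford multiplication by $v$, multiplied by a positive radial function so that it is unitary for $|v|\geq1$. These objects are $H$-equivariant, so they extend over $U$. Every character of $H$ extends to $T$. Hence we may extend the action on $W^{+}$ to $T$, and the bundle $W^{+}$ on $U$ is the restriction of $M\times W^{+}$.

Over $U$, define
\begin{equation*}
E^{+}=(\Omega_{+}\otimes W^{+})\oplus(\Omega_{-}\otimes W^{-}),\qquad E^{-}=(\Omega_{+}\otimes W^{-})\oplus(\Omega_{-}\otimes W^{+}),
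\end{equation*}
and define maps from $E^{+}$ to $E^{-}$ by
\begin{equation*}
\sigma^{+}(\xi)=\begin{pmatrix}C(\xi'')\otimes g & C(\xi')\otimes1\\ C(\xi')\otimes1 & C(\xi'')\otimes g^{\ast}\end{pmatrix},\qquad Z^{+}=\begin{pmatrix}1\otimes ig & 0\\ 0 & 1\otimes ig^{\ast}\end{pmatrix}.
\end{equation*}
Where $|v|\geq1$, use $g$ to identify $W^{-}$ with $W^{+}$. Then $E^{\pm}=\Omega\otimes W^{+}$, $\sigma^{+}(\xi)=C(\xi)\otimes1$, and $Z^{+}=i$. We extend all of these data over $M$ by the same formulas.

The symbol $\sigma^{+}$ is linear in $\xi$. Composing it with an invariant connection that is the Levi-Civita connection where $|v|\geq2$, we get a first order operator $D^{+}$ that equals $(d+d^{\ast})\otimes1$ outside $U$. On $T_{T}^{\ast}U$ we have $\xi''=0$. It follows that $D^{+}$ is transversally elliptic, and matrix multiplication shows that $Z=Z^{+}+(Z^{+})^{\ast}$ is admissible. Its singular set is $\mathcal{O}$.

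As in Section \ref{mainSection}, the index of $D$ is therefore that of $\sigma+Z$ on $U$. On $T_{T}^{\ast}U$, this symbol is the product of $C(\xi'):\Omega_{+}\rightarrow\Omega_{-}$ and $ig(v):W^{+}\rightarrow W^{-}$. So it is induced from an $H$-equivariant elliptic symbol on $V$. If we forget the action of $H$, the two factors are sums of $2^{\dim M-r}$ and $2^{r}$ copies of the graded spin module of $V$. The product is then $\pm2^{\dim M}$ times the Bott generator of $K(T^{\ast}V)$. Hence its $H$-index is a nonzero element of the representation ring of $H$.

By \cite[Theorem 4.1]{A}, $\ind_{T}^{b}(D)$ is the multiplicity of $b|_{H}$ in this element. Since every character of $H$ extends to $T$, some $\ind_{T}^{b}(D)$ is nonzero.
\end{proof}

\end{document}
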